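\documentclass[a4paper,oneside,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\toto{\rightrightarrows}
\def\xfrom{\xleftarrow}

\title{\textbf{A short proof of the metric criterion\\ for invariant linearization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Del Hoyo and de Melo proved that a proper Lie groupoid is invariantly linearizable if it has a 2-metric that is complete on the objects, and that an invariantly linearizable one has a complete 0-metric.
We give short proofs of both statements, using partitions of unity and parallel transport in place of geodesics and stacks.
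The first proof only needs a complete 0-metric, so the two statements become converse to each other.
Its key lemma also settles their conjecture on complete 2-metrics.
\end{abstract}

\section{Introduction}

Near each of its orbits, a proper Lie groupoid is isomorphic to a linear model. This is the {\it Linearization Theorem}, which goes back to Weinstein \cite{w} and Zung \cite{z}. We will use it in the form given by Crainic and Struchiner.

\begin{theorem}[{\cite[Thm.1]{cs}}]\label{thm:linearization}
Let $O$ be an orbit of a proper Lie groupoid $G\toto M$, and let $\nu(G,G_O)\toto\nu(M,O)$ be the linear model. There is an isomorphism
$$\phi:\nu(G,G_O)|_U\cong G|_V,$$
equal to the identity on $G_O$, for some open neighborhoods $U\subset\nu(M,O)$ and $V\subset M$ of $O$.
\end{theorem}

The groupoid is {\it invariantly linearizable} if, for every orbit, $U$ and $V$ can be chosen to be unions of orbits. Properness does not guarantee this. For the groupoid of a surjective submersion, which is always proper, the condition says that the submersion is locally trivial.

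For submersions the condition has a metric characterization. A complete Riemannian submersion is a fiber bundle, by a theorem of Hermann \cite{h}, and every fiber bundle carries a complete fibered metric, by a theorem of del Hoyo \cite{dh2}. For groupoids there are two relevant notions of compatible metric. A {\it 0-metric} is a metric on $M$ preserved by the normal representation \cite{ppt}. A {\it 2-metric} $\eta_2$ is a compatible metric on the space of composable pairs, and it induces a 0-metric $\eta_0$ \cite{dhf}. The main result of del Hoyo and de Melo in \cite{inv} reads as follows.

\begin{theorem}[{\cite[Thms.3.3, 4.4]{inv}}]\label{thm:original}
For a proper Lie groupoid:
\begin{enumerate}[(i)]
\item the existence of a 2-metric with $\eta_0$ complete implies invariant linearizability;
\item invariant linearizability implies the existence of a complete 0-metric.
\end{enumerate}
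\end{theorem}

They conjectured the converse of (i) and verified it for regular groupoids. Their proof of (i) shows that the exponential map is \'etale and injective on a tube, using the lifting of normal geodesics from \cite{geo}, and then reruns the metric proof of Thm.~\ref{thm:linearization} from \cite{dhf}. Their proof of (ii) relies on the existence and Morita invariance of 2-metrics \cite{dhf,dhf2}, and on the distance formula and Hopf--Rinow theorem for stacks \cite{geo}. It treats compact and non-compact orbits separately.

We give a more elementary proof of Thm.~\ref{thm:original}, which also yields a stronger statement.

\begin{maintheorem}[\ref{thm:sufficient}, \ref{thm:necessary}, \ref{cor:conjecture}]
For a proper Lie groupoid $G\toto M$ the following are equivalent:
\begin{enumerate}[(a)]
\item it is invariantly linearizable;
\item it has a complete 0-metric;
\item it has a 2-metric with $\eta_0$ complete.
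\end{enumerate}
\end{maintheorem}

Since (c)$\Rightarrow$(b) is immediate, Thm.~\ref{thm:original} is contained in the equivalence (a)$\Leftrightarrow$(b), which we prove in Sections \ref{sec:slices}--\ref{sec:building}. Apart from basic facts on manifolds and groupoids, the only input is Thm.~\ref{thm:linearization}, used once to obtain a slice. Section \ref{sec:two} proves the conjecture and is not needed for the rest.

The proof of (b)$\Rightarrow$(a) rests on one observation, Lemma \ref{lemma:bounded}. A 0-metric gives a connection for the source map whose horizontal lifts move the target at bounded speed. If the metric is complete these lifts cannot escape, and radial parallel transport gives the linearization. For (a)$\Rightarrow$(b) we write down a metric all of whose unit balls are relatively compact. One explicit term confines each unit ball to a single tube, and a compact wall stops it inside that tube.

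Several ideas are borrowed. The reduction to an equivariant bundle over a slice comes from \cite{w,cs,dh1}, where it is used for instance in the source-proper case. Deducing the existence of horizontal lifts from completeness is the classical idea behind Hermann's theorem. Gluing metrics along disjoint walls is del Hoyo's device \cite{dh2}; it is also used in \cite{inv}, and in \cite{lm} for multiplicative connections. Adding terms $df^2$ to gain completeness goes back to Gordon \cite{g}. Averaging dual metrics, and the gauge trick of Section \ref{sec:two}, are taken from \cite{dhf}.

\section{Linearization and slices}\label{sec:slices}

We fix notation for the linear model, and reduce invariant linearization to the equivariant triviality of the source map over a slice.

\medskip

Manifolds are Hausdorff and second countable, and $G\toto M$ is always {\bf proper}, meaning that $(t,s):G\to M\times M$ is a proper map. Then the isotropy groups are compact, the orbits are closed and embedded, and $M/G$ is Hausdorff, locally compact and second countable (see e.g.\ \cite{dh1}). Write $O_x$ for the orbit of $x$ and $N_x=T_xM/T_xO_x$. An arrow $y\xfrom g x$ acts by the {\bf normal representation} $N_x\to N_y$, and we have
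\begin{equation}\label{eq:normal}
dt(\ker ds_g)=T_yO_y,\qquad g\cdot[ds(X)]=[dt(X)]\quad\text{for }X\in T_gG.
\end{equation}

Fix an orbit $O$ and a point $x\in O$, and set $K=G_x$, $P=s^{-1}(x)$ and $N=N_x$. The map $t:P\to O$ is a principal $K$-bundle for the action $k\cdot p=pk^{-1}$. Choose a $K$-invariant Euclidean norm $\|\cdot\|$ on $N$. The {\bf linear model} is the groupoid
$$(P\times P\times N)/K\toto(P\times N)/K,$$
in which $[p',p,v]$ is an arrow from $[p,v]$ to $[p',v]$, and $[p',p,0]$ is identified with $p'p^{-1}\in G_O$ \cite[\S1.2]{cs}. Its orbits are the images of the sets $P\times\{v\}$.

Throughout, $B\subset N$ is an open ball centered at $0$. The sets $(P\times B)/K$ are invariant, and every invariant neighborhood of the zero section contains one of them. So an invariant linearization around $O$ amounts to an isomorphism
$$\big((P\times P\times B)/K\toto(P\times B)/K\big)\cong(G|_V\toto V),$$
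equal to the identity on $G_O$, with $V\subset M$ open and invariant. We call such a $V$ a {\bf tube}.

In the linear model, the points $[1_x,v]$ with $v\in B$ form a submanifold transverse to the orbits, and the arrows between them are the $[k,1_x,v]$ with $k\in K$. For small $B$ we can transport this submanifold by the isomorphism of Thm.~\ref{thm:linearization}. We thus regard $B$ as a {\bf slice}: an embedded submanifold of $M$ with $0=x$, transverse to the orbits, and such that $G|_B=K\ltimes B$. Denote its arrows by $kv\xfrom{k_v}v$, so that $k_0=k$.

Let $Q=s^{-1}(B)\subset G$, and extend the action of $K$ from $P$ to $Q$ by $k\cdot g=g\,k_{s(g)}^{-1}$. The submersion $s:Q\to B$ is equivariant, and $t:Q\to M$ is invariant.

\begin{proposition}[cf.\ \cite{w,cs,dh1}]\label{prop:slice}
If there is a $K$-equivariant diffeomorphism $\Psi:P\times B\to Q$ with $s\Psi(p,v)=v$ and $\Psi(p,0)=p$, then $G$ has an invariant linearization around $O$.
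\end{proposition}

\begin{proof}
By \eqref{eq:normal} and transversality, $t:Q\to M$ is a submersion. Its image $V$, the union of the orbits meeting $B$, is therefore open and invariant. If $g,g'\in Q$ have the same target, then $g'^{-1}g$ belongs to $G|_B$, so $g'=k\cdot g$ for a unique $k\in K$. Hence $t:Q\to V$ is a principal $K$-bundle.

The map $(g',g)\mapsto(g'g^{-1},g)$ identifies $Q\times_BQ$ with the pullback of this bundle along $s:G|_V\to V$. Thus $(g',g)\mapsto g'g^{-1}$ induces a diffeomorphism $(Q\times_BQ)/K\cong G|_V$, and
$$(P\times P\times B)/K\to G|_V,\qquad [p',p,v]\mapsto\Psi(p',v)\Psi(p,v)^{-1}$$
is a diffeomorphism too. The formula shows that it preserves products and is the identity on $G_O$.
\end{proof}

\section{Completeness and parallel transport}\label{sec:transport}

We recall the two kinds of metrics, construct a connection with a uniform bound, and use it to produce the trivialization required by Prop.~\ref{prop:slice}.

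\medskip

A metric $\eta$ on $M$ induces on each $N_x$ the quotient norm, $|[w]|=\min\{|w+u|:u\in T_xO_x\}$. It is a {\bf 0-metric} if the normal representation acts by isometries. Dually, the metric $\eta^*$ on $T^*M$ restricts to the conormal spaces $N_x^*\subset T_x^*M$, and we ask these restrictions to be invariant.

Let $G_2$ be the manifold of composable pairs, viewed as commutative triangles. A {\bf 2-metric} is a metric $\eta_2$ on $G_2$ that is invariant under the permutations of the three vertices, and for which the multiplication is a Riemannian submersion onto some metric $\eta_1$ on $G$. Then $s$ and $t$ are Riemannian submersions onto a common metric $\eta_0$ \cite{dhf}. This is a 0-metric: by \eqref{eq:normal}, conormal covectors $\xi,\xi'$ related by an arrow satisfy $s^*\xi=t^*\xi'$, and so have the same norm.

By a {\bf connection} for $s$ we mean a smooth family of linear maps $h_g:T_{s(g)}M\to T_gG$ with $ds\circ h_g={\rm id}$.

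\begin{lemma}\label{lemma:bounded}
Given a 0-metric, there is a connection $h$ for $s$ such that
$$|dt(h_gw)|\leq2|w|\qquad\text{for all }g\in G,\ w\in T_{s(g)}M.$$
\end{lemma}

\begin{proof}
Fix an arrow $y\xfrom g x$ and a linear right inverse $h_g$ of $ds_g$. Since $dt(\ker ds_g)=T_yO_y$, we can correct $h_g$ by a linear map $T_xM\to\ker ds_g$ so that $dt\circ h_g$ takes values in $(T_yO_y)^\perp$. Then by \eqref{eq:normal}
$$|dt(h_gw)|=|g\cdot[w]|=|[w]|\leq|w|.$$
By continuity, any local connection extending $h_g$ satisfies the bound with constant $2$ near $g$. The bound is preserved by convex combinations, so a partition of unity on $G$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:sufficient}
A proper Lie groupoid with a complete 0-metric is invariantly linearizable.
\end{theorem}

\begin{proof}
Take a slice $B$ at a point of the given orbit, and shrink it so that $|w|\leq c\|w\|$ on $TB$ for some constant $c$. The connection of Lemma \ref{lemma:bounded} restricts to a connection for $s:Q\to B$. Averaging over $K$ gives a $K$-invariant connection
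$$\bar h_gw=\int_Kk^{-1}\cdot h_{k\cdot g}(kw)\,dk.$$
Since $t$ and $\|\cdot\|$ are $K$-invariant, it satisfies $|dt(\bar h_gw)|\leq2c\|w\|$.

Let $\sigma:[0,1]\to B$ be a straight segment, and let $\gamma:[0,b)\to Q$, $b\leq1$, be a horizontal lift of it. The curve $t\gamma$ has finite length, so by completeness it lies in a compact set $C\subset M$. Then $\gamma$ lies in $(t,s)^{-1}(C\times\sigma[0,1])$, which is a compact subset of $Q$ by properness. Hence $\gamma$ extends, and horizontal lifts of segments exist over the whole of $[0,1]$.

Define $\Psi(p,v)$ as the parallel transport of $p\in P$ along the segment from $0$ to $v$. This map is smooth, and transport back to $0$ gives a smooth inverse. It is equivariant because $\bar h$ is invariant and $K$ acts linearly on $B$. Now apply Prop.~\ref{prop:slice}.
\end{proof}

\section{Building complete invariant metrics}\label{sec:building}

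We list two operations on 0-metrics and construct suitable metrics on a single tube. Then we glue these into a complete 0-metric.

\medskip

Call two metrics {\bf equivalent} if their duals agree on every conormal space.
\begin{itemize}
\item[(A)] Let $\{\psi_j\}$ be a partition of unity, and let $\eta_j$ be a 0-metric on an invariant open set containing the support of $\psi_j$. Then $\sum\psi_j\eta_j^*$ is dual to a 0-metric if the $\psi_j$ are invariant, and also if all the $\eta_j$ are equivalent to one 0-metric on $M$. Both claims are clear upon restricting to the conormal spaces.
\item[(B)] If $\eta$ is a 0-metric and $\{u_i\}$ are invariant functions with locally finite supports, then $\eta+\sum du_i^2$ is a 0-metric. Indeed, $du_i$ vanishes along the orbits, so the new squared norm of $[w]\in N_x$ is $|[w]|^2+\sum du_i(w)^2$. Each term is invariant, by \eqref{eq:normal} and $u_i\circ s=u_i\circ t$.
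\end{itemize}

\begin{lemma}\label{lemma:tube}
Let $V=(P\times B)/K$ be a tube with projection $\pi:V\to O$, and let $f:O\to\R$ be smooth.
\begin{enumerate}[i)]
\item There is a 0-metric on $V$.
\item Every 0-metric $\eta$ on $V$ is equivalent to one for which $|d(f\circ\pi)|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), take the quotient of the product of a $K$-invariant metric on $P$ and the Euclidean metric on $B$. A conormal covector at $[p,v]$ pulls back to a covector $(0,\beta)$ at $(p,v)$, and its norm is $\|\beta\|$. The arrow $[p',p,v]$ does not change $\beta$.

For ii), a principal connection on $P\to O$ induces a complement $H$ to $\ker d\pi$ that is tangent to the orbits. So
$$T^*V=H^\circ\oplus\pi^*T^*O,$$
and the annihilator $H^\circ$ contains all the conormal spaces. Choose a metric on $O$ with $|df|\leq1$, by adding $df^2$ to any metric. Declare the two summands orthogonal, keep $\eta^*$ on the first, and use the dual of the chosen metric on the second.
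\end{proof}

\begin{theorem}\label{thm:necessary}
An invariantly linearizable proper Lie groupoid has a complete 0-metric.
\end{theorem}

\begin{proof}
{\it Local metrics.} In a tube around $O$, consider the subtubes $\{\|v\|\leq\epsilon\}$ for small $\epsilon$. They project onto a basis of compact neighborhoods of $O$ in $M/G$, so they are closed in $M$, and $\pi$ is proper on each of them. Bump functions of $\|v\|^2$ thus extend by zero to smooth invariant functions on $M$. The usual construction, carried out on $M/G$, then gives an invariant partition of unity $\{\varphi_i\}_{i\geq1}$ whose supports $C_i$ are locally finite, each contained in a closed subtube of a tube $\pi_i:V_i\to O_i$. Some $\varphi_i$ may be zero.

Choose smooth proper functions $f_i:O_i\to[0,\infty)$ and put $F_i=f_i\circ\pi_i$. The sets $C_i\cap\{F_i\leq n\}$ are compact. By Lemma \ref{lemma:tube}.i) and (A) there is a 0-metric $\eta$ on $M$. By Lemma \ref{lemma:tube}.ii) there are metrics $\eta_i$ on $V_i$, equivalent to $\eta$, with $|dF_i|_{\eta_i}\leq1$.

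\medskip

{\it Walls.} Fix a sequence $i(1),i(2),\dots$ in which every positive integer occurs infinitely often. We define compact sets, possibly empty, by
$$W_j=C_{i(j)}\cap\{n_j\leq F_{i(j)}\leq n_j+1\}.$$
Here $n_j\geq j$ is chosen inductively to exceed the values of $F_{i(j)}$ on the compact set $C_{i(j)}\cap(W_1\cup\dots\cup W_{j-1})$. The $W_j$ are pairwise disjoint. They are locally finite, because the $C_i$ are and $n_j\to\infty$.

Take a partition of unity $\{\psi_j\}_{j\geq0}$ subordinate to the open cover formed by $M\setminus\bigcup_lW_l$ for $j=0$, and by $V_{i(j)}\setminus\bigcup_{l\neq j}W_l$ for $j\geq1$. Then $\psi_j=1$ on $W_j$. Define
$$\eta'=\Big(\psi_0\,\eta^*+\sum_{j\geq1}\psi_j\,\eta_{i(j)}^*\Big)^*+\sum_{i\geq1}4^i\,d\varphi_i^2.$$
By (A) and (B) this is a 0-metric, and with respect to it
\begin{equation}\label{eq:bounds}
|d\varphi_i|\leq2^{-i}\ \text{ on }M,\qquad\qquad|dF_{i(j)}|\leq1\ \text{ on }W_j.
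\end{equation}

\medskip

{\it Completeness.} Let $x\in M$. Since $\sum\varphi_i(x)=1=\sum2^{-i}$, there is an $i$ with $\varphi_i(x)\geq2^{-i}$. Pick $j$ with $i(j)=i$ and $n_j\geq F_i(x)$, and consider a path of $\eta'$-length less than $1$ starting at $x$. By the first bound in \eqref{eq:bounds}, $\varphi_i$ stays positive along the path, so the path remains in $C_i$. If $F_i$ reached the value $n_j+1$, the path would contain an arc in $W_j$ along which $F_i$ goes from $n_j$ to $n_j+1$. By the second bound such an arc has length at least $1$, which is impossible.

The open unit ball around $x$ is therefore contained in the compact set $C_i\cap\{F_i\leq n_j+1\}$. Every Cauchy sequence eventually lies in some open unit ball, so $\eta'$ is complete.
\end{proof}

Thms.~\ref{thm:sufficient} and \ref{thm:necessary} together prove Thm.~\ref{thm:original}.

\section{From 0-metrics to 2-metrics}\label{sec:two}

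We close with the conjecture of \cite{inv}. It is proved there for regular groupoids, by extending a given 0-metric to a 2-metric. For completeness it is enough to bound $\eta_0$ from below, and the gauge trick of \cite{dhf} provides such a bound when it is run with the connection of Lemma \ref{lemma:bounded}.

\medskip

A proper Lie groupoid has a {\bf normalized Haar system} (see e.g.\ \cite[\S2.5]{cs}). This is a family of compactly supported probability measures on the target fibers, invariant under left translations, such that integration along the fibers preserves smoothness.

\begin{proposition}\label{prop:gauge}
For every 0-metric $\eta$ on a proper Lie groupoid there is a 2-metric with $\eta_0\geq\eta/5$.
\end{proposition}

\begin{proof}
Write $G_0=M$ and $G_1=G$. For $n=0,1,2$ let $E_n$ be the manifold of tuples $(g_0,\dots,g_n)$ of arrows with a common source, and define surjective submersions $q_n:E_n\to G_n$ by
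$$q_0=t,\qquad q_1(g_0,g_1)=g_0g_1^{-1},\qquad q_2(g_0,g_1,g_2)=(g_0g_1^{-1},g_1g_2^{-1}).$$
Each coordinate identifies a fiber $q_n^{-1}(z)$ with a target fiber, and any two of these identifications differ by a left translation. So a normalized Haar system induces a smooth family of probability measures $\mu_z$ on the fibers of $q_n$.

Permuting or deleting coordinates sends fibers bijectively to fibers and preserves these measures. The permutations of $E_2$ cover the permutations of the vertices on $G_2$. The deletions cover the multiplication and the two projections $G_2\to G$, and the maps $s,t:G\to M$.

Take $h$ as in Lemma \ref{lemma:bounded}, and a metric on the bundle $\ker ds$ for which $|dt(u)|\leq|u|$, by adding $t^*\eta$ to any metric. A vector tangent to $E_n$ is uniquely of the form $(h_{g_0}w+u_0,\dots,h_{g_n}w+u_n)$ with $u_l\in\ker ds$. Give it the squared norm $|w|^2+\sum|u_l|^2$. Permutations are then isometries and deletions are Riemannian submersions, that is, all of them pull back covectors isometrically. Define metrics $\eta_n$ on $G_n$ by
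$$\eta_n^*(\xi,\xi)=\int_{q_n^{-1}(z)}|q_n^*\xi|^2\,d\mu_z,\qquad\xi\in T_z^*G_n.$$
Since the measures are preserved, the induced maps between the $G_n$ also pull back covectors isometrically. Hence $\eta_2$ is a 2-metric, inducing $\eta_1$ and $\eta_0$.

Finally, for $X=h_gw+u$ tangent to $E_0=G$ we have $|dt(X)|\leq2|w|+|u|\leq\sqrt5\,|X|$. Dually, $|t^*\xi|^2\leq5\,\eta^*(\xi,\xi)$. Integrating gives $\eta_0^*\leq5\eta^*$, which is the desired inequality.
\end{proof}

If $\eta$ is complete then so is any metric $\eta_0\geq\eta/5$. Combining this with Thms.~\ref{thm:sufficient} and \ref{thm:necessary}, we obtain the conjectured characterization.

\begin{corollary}\label{cor:conjecture}
For any proper Lie groupoid, invariant linearizability is equivalent to the existence of a 2-metric that induces a complete metric on the objects.
\end{corollary}

\end{document}
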